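\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dist}{\operatorname{dist}}

\title{Forests, spiders and colour in $K_r$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Prompted by a conjecture of Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel, we study how the chromatic number needed to force a forest grows with the size of that forest.
We prove that for each $r\ge3$ there is some $c$ such that every $K_r$-free graph of chromatic number greater than $t^c$ contains every forest on $t\ge2$ vertices as an induced minor.
This extends Gy\'arf\'as's polynomial bound from paths to all forests.
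For triangle-free graphs and subcubic forests, it gives a polynomial form of Scott's theorem (1997) on induced subdivisions.

We also prove a bound of the same shape for spiders as induced subgraphs, with neither contraction nor subdivision allowed.
\end{abstract}

\section{Introduction}\label{sec:intro}

The conjecture of Gy\'arf\'as~\cite{Gya75} and Sumner~\cite{Sum81} asserts that a $K_r$-free graph of large enough chromatic number $\chi$ contains any prescribed forest $H$ as an induced subgraph, cf.~\cite{ScSe20}.
There are two ways to ask how large is large enough.
One may fix $H$ and let $r$ grow, as in the work on polynomial $\chi$-boundedness, e.g.~\cite{SSS22}.
Or one may fix $r$ and let $H$ grow, which is the subject of this paper.

The benchmark is Gy\'arf\'as's bound~\cite{Gya87}: a $K_r$-free graph with no induced $t$-vertex path has $\chi\le t^{r-2}$.
Guided by this and by Johansson's theorem~\cite{Joh96}, Aravind et al.\ proposed that for $r=3$ the shape of the forest is immaterial, and proved their statement for regular graphs of girth $5$.

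\begin{conjecture}[{\cite[Conj.~9]{ACCJKP}}]\label{conj:source}
A triangle-free graph that does not contain some $t$-vertex forest as an induced subgraph has chromatic number $O(t/\log t)$.
\end{conjecture}

\noindent
For a general forest, the published results are far from this.
The best bound, due to Bierbaumer and Buci\'c~\cite{BiBu26}, is polylogarithmic in the order of the host graph, with a constant factor exponential in $t$.
Bounds independent of the order are known once the notion of containment is relaxed.
Above all, Scott~\cite{Sco97} proved that $K_r$-free graphs of large chromatic number contain an induced subdivision of $H$, and hence contain $H$ as an induced minor; see~\cite{NSS24} for another relaxation.
We know of no earlier bound in Scott's theorem, or in its consequence for induced minors, that is polynomial in $t$, even when $r=3$.
Our main result supplies one for the latter.

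\begin{theorem}\label{thm:main}
For each $r\ge3$ there is some $c_r=O(r^3)$ such that every $K_r$-free graph of chromatic number greater than $t^{c_r}$ contains every forest on $t\ge2$ vertices as an induced minor.
\end{theorem}

\noindent
Polynomial growth is the truth for every forest.
Indeed, a graph with no independent set of size $t/2$ has no $t$-vertex forest as an induced minor, and Ramsey graphs with this property have chromatic number $\Omega(t/\log t)$ when $r=3$~\cite{Kim95} and $t^{\Omega(r)}$ in general, cf.~\cite[Thm.~3]{ACCJKP}.
We have not tried to optimise $c_r$.

In triangle-free graphs, Theorem~\ref{thm:main} can be restated in Scott's terms.
The short deduction is in the appendix.

\begin{corollary}\label{cor:subcubic}
There is some $c$ such that every triangle-free graph of chromatic number greater than $t^c$ contains an induced subdivision of every forest on $t\ge2$ vertices with maximum degree at most $3$.
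\end{corollary}

A \emph{spider} is a tree with at most one vertex of degree greater than $2$.
Spiders include paths and stars, the cases from which Conjecture~\ref{conj:source} arose.
That they satisfy the Gy\'arf\'as--Sumner Conjecture follows from~\cite{Sco97}.
For them we obtain a polynomial bound with no relaxation at all.

\begin{theorem}\label{thm:spider}
For each $r\ge3$ there is some $c_r=O(r^3)$ such that every $K_r$-free graph of chromatic number greater than $t^{c_r}$ contains every spider on $t\ge2$ vertices as an induced subgraph.
\end{theorem}

\noindent
These results do not decide Conjecture~\ref{conj:source}.
Our exponents are large, and we have not reached the following common strengthening of Corollary~\ref{cor:subcubic} and Theorem~\ref{thm:spider}.

\begin{conjecture}\label{conj:all}
Theorem~\ref{thm:main} holds with `as an induced minor' replaced by `as an induced subdivision'.
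\end{conjecture}

\medskip

Let us outline the proof of Theorem~\ref{thm:main}.
A tree can have depth linear in $t$, so we cannot afford to lose even a factor $2$ in $\chi$ at each level.
Instead we view a tree as a spine carrying subtrees of at most half its size.
In Section~\ref{sec:balls}, we show that some ball of polynomial radius carries a constant fraction of the chromatic number.
In Section~\ref{sec:private}, we show how to find many copies of a subtree so that no vertex is adjacent to half of them.
In Section~\ref{sec:minors}, we use such families to grow the spine at an \emph{additive} cost per vertex.
A constant factor is then lost only $\log_2t$ times.
Section~\ref{sec:spiders} contains the proof of Theorem~\ref{thm:spider}.

Several ingredients have precedents.
Arguing via the chromatic number of balls goes back to Scott~\cite{Sco97}, and ordered partitions (`gradings') are used in~\cite{CSS19,ScSe17}.
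Combining linear programming duality with VC-dimension to colour triangle-free graphs is due to {\L}uczak and Thomass\'e~\cite{LuTh10} and Bousquet and Thomass\'e~\cite{BoTh12}.
A qualitative form of Theorem~\ref{thm:balls} below follows from work of Nguyen, Scott and Seymour~\cite{NSS25} together with that of Bonamy et al.~\cite{BBEGLPS24}; see also~\cite{HIMW26}.
The distances in~\cite{NSS25} are exponential in the depth of the tree, and it is the polynomial radius that we need.

\paragraph{Notation.}
For $X\subseteq V(G)$ we write $\chi(X)=\chi(G[X])$, we let $N(X)$ be the set of vertices having a neighbour in $X$, and $N[X]=X\cup N(X)$.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
A \emph{model} of $H$ in $G$ is a family of disjoint non-empty connected sets $(X_v)_{v\in V(H)}$ such that, for $u\ne v$, some edge joins $X_u$ and $X_v$ if and only if $uv\in E(H)$.
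If there is one, then $H$ is an \emph{induced minor} of $G$.
We use Ramsey's theorem in the form that a $K_r$-free graph on $k^{r-1}$ vertices has an independent set of size $k$.

\section{Balls of large chromatic number}\label{sec:balls}

A \emph{binary tree} is a rooted tree in which each vertex has at most two children.
Every forest on $t$ vertices is an induced minor of a binary tree on at most $3t$ vertices: join a new root to one vertex of each component, and then replace each vertex having $k\ge2$ children by a path on $k$ vertices.

Let $T$ be a binary tree on $n$ vertices.
A \emph{$T$-branch} is a pair $(x,B)$, where $B$ is the union of the sets of a model of $T$, and $x\notin B$ has a neighbour in the set of the root and in no other set of the model.
We call $x$ the \emph{foot} and $B$ the \emph{body}.

Suppose $n\ge2$.
Let $v_1,\dots,v_L$ be a path from the root to a leaf that always moves to a child with a largest subtree.
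If $v_a$ has a child off this path, let $T_a$ be the subtree rooted at that child; otherwise let $T_a$ be a dummy one-vertex tree.
We call $T_1,\dots,T_L$ the \emph{teeth} of $T$.
Their orders $n_1,\dots,n_L$ satisfy
\begin{equation}\label{eq:teeth}
n_a\le n/2\qquad\text{and}\qquad \sum_a n_a\le n.
\end{equation}
For $0\le j\le L$, a \emph{$j$-comb} with \emph{foot} $x$ consists of disjoint sets $K_0=\{x\}$, $K_1,\dots,K_j$, $B_1,\dots,B_j$ such that, for $1\le a\le j$,
\begin{itemize}
\item $K_a$ is connected and some edge joins it to $K_{a-1}$, and
\item $B_a$ is the body of a $T_a$-branch with foot in $K_a$,
\end{itemize}
and every edge between two of these sets joins either some $K_{a-1}$ to $K_a$, or some $B_a$ to its foot.
Discarding the dummy teeth from an $L$-comb with foot $x$ leaves a $T$-branch with foot $x$.

The goal of this section is the following statement, in which the clique number plays no part.

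\begin{theorem}\label{thm:balls}
Let $T$ be a binary tree on $t$ vertices and let $R=2\cdot10^6t^{10}$.
If $T$ is not an induced minor of $G$, then $V(G)$ has a (not necessarily proper) $43$-colouring in which each monochromatic component lies in a ball of $G$ of radius $R$.
In particular, some such ball has chromatic number at least $\chi(G)/43$.
\end{theorem}

Let $\rho_i=1000^i$.
Call a graph \emph{$p$-branching} if, for each vertex $v$ and each $1\le i\le p$, there are $43$ vertices within distance $10\rho_i$ of $v$ that are pairwise at distance more than $\rho_i$.

\begin{lemma}\label{le:embed}
Let $F$ be $p$-branching, let $1\le i\le p$ and $\ell=\rho_i/4$, and let $T$ be a binary tree on $n\le2^{i-1}$ vertices.
Let $Z\subseteq V(F)$ and let $\Gamma=z_0z_1\cdots z_\ell$ be a path with $\dist(Z,z_k)=k$ for all $k$.
Then there is a $T$-branch with foot $z_1$ such that each vertex of its body is at distance at least $2$ from $Z$ and at most $\ell$ from $z_0$.
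\end{lemma}

\begin{proof}
We use induction on $n$.
If $n=1$, take the body $\{z_2\}$.
Otherwise, for each tooth $T_a$ let $i_a\ge1$ be least with $n_a\le2^{i_a-1}$.
By~\eqref{eq:teeth} we have $i_a\le i-1$ and $\sum_a2^{i_a-1}\le2n\le2^i$, so
\[
\sum_a\rho_{i_a}\le\rho_{i-1}\sum_a2^{i_a-i+1}\le4\rho_{i-1}.
\]
As $\ell=250\rho_{i-1}$, there is room to lay out consecutive segments $\Gamma_1,\dots,\Gamma_L$ of $\Gamma$, starting at $z_2$, where $\Gamma_a$ has $50\rho_{i_a}+1$ vertices.
Let $c_a$ be the middle vertex of $\Gamma_a$.
Note that $\Gamma$ is a geodesic.

Fix $a$ and write $\rho=\rho_{i_a}$.
Take $43$ vertices within distance $10\rho$ of $c_a$ and pairwise more than $\rho$ apart.
If each were at distance less than $\rho/4$ from $\Gamma$, then $\Gamma$ would have $43$ vertices pairwise more than $\rho/2$ apart and all within distance $10.25\rho$ of $c_a$, which is impossible on a geodesic.
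So one of them, $y$, is at distance at least $\rho/4$ from $\Gamma$.
Let $y_0y_1\cdots y$ be a shortest path from $V(\Gamma)$ to $y$.
Its length is at most $10\rho$, so $\dist(y_0,c_a)\le20\rho$ and $y_0\in V(\Gamma_a)$.
By induction, with $V(\Gamma)$ in place of $Z$, there is a $T_a$-branch $(y_1,B_a)$ such that $B_a$ is anticomplete to $\Gamma$ and the set $A_a=B_a\cup\{y_1\}$ lies within distance $21\rho$ of $c_a$.
Put $K_a=V(\Gamma_a)\cup\{y_1\}$.

The vertices of $\Gamma$ outside $\Gamma_a$ are more than $25\rho_{i_a}$ from $c_a$, so they are anticomplete to $A_a$.
For $a\ne b$ we have $\dist(c_a,c_b)>25\rho_{i_a}+25\rho_{i_b}$, so $A_a$ and $A_b$ are anticomplete.
Thus we have an $L$-comb with foot $z_1$.
Finally, $c_a=z_k$ for some $25\rho_{i_a}+2\le k\le\ell-25\rho_{i_a}$, which gives both distance conditions.
\end{proof}

In the next lemma the same $43$ colours are reused at every scale, much as in the finite union theorem for asymptotic dimension~\cite{BeDr08}.

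\begin{lemma}\label{le:colour}
If $G$ has no non-empty $p$-branching induced subgraph, then $V(G)$ has a $43$-colouring in which each monochromatic component lies in a ball of $G$ of radius $2\rho_p$.
\end{lemma}

\begin{proof}
For $i=0,\dots,p$ we define a family of vertex sets called \emph{$i$-bundles}, the subgraph $F_i$ induced by their union, a set $Z_i\subseteq V(F_i)$, and a colouring of $V(G)\setminus Z_i$, maintaining the following.
\begin{enumerate}
\item\label{it:bundle} Each $i$-bundle induces a connected graph of diameter at most $14\rho_i$.
\item\label{it:comp} Each monochromatic component lies in a ball of $G$ of radius $2\rho_i$. If it has a neighbour in $Z_i$, then it lies in $F_i$, and any two of its vertices are at distance at most $12\rho_i$ in $F_i$.
\end{enumerate}
To begin, the $0$-bundles are the singletons and $Z_0=V(G)$.

Let $i\ge1$; in this step distances are measured in $F_{i-1}$ unless stated otherwise.
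Let $X$ be a maximal set of vertices of $F_{i-1}$ pairwise at distance more than $\rho_i$.
Give each vertex of $F_{i-1}$ a \emph{centre} in $X$ at distance at most $\rho_i$.
Call $x\in X$ \emph{rich} if at least $43$ members of $X$ are within distance $3\rho_i$ of it, and \emph{poor} otherwise.
Greedily give the poor members of $X$ auxiliary colours from our $43$, so that any two within distance $3\rho_i$ get different colours.
Let $Z_i$ consist of the vertices of $Z_{i-1}$ whose centre is rich, and give each vertex of $Z_{i-1}\setminus Z_i$ the auxiliary colour of its centre.

For each rich $x$, form an $i$-bundle as the union of all $(i-1)$-bundles that meet the ball of radius $6\rho_i$ about $x$.
It contains this ball, and inside the bundle every vertex is within distance $6\rho_i+14\rho_{i-1}\le7\rho_i$ of $x$.
This gives~\ref{it:bundle} and $Z_i\subseteq V(F_i)$.

Now let $D$ be a monochromatic component.
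Suppose first that it contains a newly coloured vertex.
Then each old component inside $D$ has a neighbour in $Z_{i-1}$, so the second part of~\ref{it:comp} applies to it.
If two newly coloured vertices of $D$ are adjacent, or have neighbours in the same old component inside $D$, then their centres are within distance $2\rho_i+12\rho_{i-1}+2\le3\rho_i$, and hence coincide.
So all newly coloured vertices of $D$ share a centre, and $D$ lies within distance $\rho_i+1+12\rho_{i-1}\le2\rho_i$ of it.
If instead $D$ has no newly coloured vertex, then it is an old component.
In both cases the first part of~\ref{it:comp} holds.
Moreover, in both cases, if $D$ has a neighbour $v\in Z_i$, then $D$ lies in $F_{i-1}$ and its vertices are pairwise within distance $4\rho_i$.
Then $D$ lies in the ball of radius $6\rho_i$ about the centre of $v$.
That centre is rich, so this ball is contained in $F_i$, and the rest of~\ref{it:comp} follows.

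It remains to observe that $F_p$ is $p$-branching.
Let $v\in V(F_p)$ and $1\le i\le p$.
Each bundle is a union of bundles of the previous level, so $v$ lies in an $i$-bundle contained in $F_p$.
Within this bundle there are $43$ vertices at distance at most $7\rho_i+3\rho_i$ from $v$ that are pairwise more than $\rho_i$ apart in $F_{i-1}$, and hence in its subgraph $F_p$.
By hypothesis $F_p$ is therefore empty, and so is $Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Let $p=\lceil\log_2t\rceil+1$, so that $2\rho_p\le R$.
A non-empty $p$-branching graph contains a geodesic of length $\rho_p/4$, and so has $T$ as an induced minor by Lemma~\ref{le:embed} with $Z=\{z_0\}$.
Hence Lemma~\ref{le:colour} applies.
The last assertion holds because $\chi(G)$ is at most the sum, over the $43$ colours, of the largest chromatic number of a component of that colour.
\end{proof}

\section{Private branches}\label{sec:private}

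A family $\mathcal R$ of sets \emph{shatters} a set $D$ if every subset of $D$ has the form $D\cap A$ with $A\in\mathcal R$.
The \emph{VC-dimension} of $\mathcal R$ is the largest size of a shattered set, and that of a graph is the VC-dimension of the family of its vertex neighbourhoods.
We need two classical facts about a family $\mathcal R$ of VC-dimension at most $d$, where $d\ge1$.
\begin{itemize}
\item It has at most $(n+1)^d$ distinct intersections with any set of size $n$~\cite{Sau72,She72}.
\item There is an absolute constant $c_0$ for which the following holds~\cite{VaCh71}. Suppose $\mathcal R$ consists of subsets of a finite probability space, $0<\delta\le1/4$ and $M\ge(d/\delta)^{c_0}$. Draw $M$ independent samples. Then, with probability at least $3/4$, for every $A\in\mathcal R$ the proportion of samples in $A$ differs from the probability of $A$ by less than $\delta$.
\end{itemize}

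\begin{lemma}\label{le:vc}
Let $r\ge3$ and $t\ge2$.
A $K_r$-free graph that does not contain the $1$-subdivision of $K_t$ as an induced subgraph has VC-dimension less than $t^{2(r-1)^2}$.
\end{lemma}

\begin{proof}
Let $k=t^{r-1}\ge4$.
A shattered set of size $k^{2(r-1)}$ contains an independent set $\{e_{ij}:1\le i<j\le k\}$.
For each $i$, choose a vertex $y_i$ adjacent to precisely those members of this set having $i$ as an index.
The $y_i$ are distinct and lie outside the independent set, and some $t$ of them are pairwise non-adjacent.
Together with the corresponding $e_{ij}$, they induce the $1$-subdivision of $K_t$.
\end{proof}

\noindent
The $1$-subdivision of $K_t$ contains every $t$-vertex graph as an induced minor and every $t$-vertex spider as an induced subgraph.
So Lemma~\ref{le:vc} is available for both of our theorems.

\begin{lemma}\label{le:private}
For all $d,s,m\ge1$ there is some $q\le(2dsm)^{O(1)}$ with the following property.
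Let $G$ have VC-dimension at most $d$.
Let $\mathcal F$ be a family of pairs $(x,B)$, where $1\le|B|\le s$, $x\notin B$ and $B\cup\{x\}$ is connected.
Suppose that for each set $Z$ of at most $q$ vertices some $(x,B)\in\mathcal F$ has $B\cap N(Z)=\emptyset$.
Then there are $(x_1,B_1),\dots,(x_M,B_M)\in\mathcal F$ with $m\le M\le q$ such that
\begin{enumerate}
\item\label{it:private} for $i\ne j$, no vertex of $B_i\cup\{x_i\}$ has a neighbour in $B_j$, and
\item\label{it:light} every vertex of $G$ has neighbours in fewer than $M/2$ of $B_1,\dots,B_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in V(G)$, let $\mathcal F_v=\{(x,B)\in\mathcal F:v\in N(B)\}$.
If the sets $\mathcal F_v$ shatter $n$ members of $\mathcal F$, then neighbourhoods have at least $2^n$ distinct intersections with a set of size at most $ns$.
So $2^n\le(ns+1)^d$, whence $n\le8d^2s$.
Put
\[
M=\max\{m,\lceil(32d^2s)^{c_0}\rceil\},\qquad
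\varepsilon=\frac1{2M^2(s+1)},\qquad
q=\max\{M,\lceil(ds/\varepsilon)^{c_0}\rceil\}.
\]

Suppose some probability distribution $\nu$ on $V(G)$ has $\nu(N(B))>\varepsilon$ for all $(x,B)\in\mathcal F$.
Then every such $B$ contains a vertex $b$ with $\nu(N(b))>\varepsilon/s$.
By sampling, there is a set $Z$ of at most $q$ vertices that meets every neighbourhood of measure greater than $\varepsilon/s$.
Then $N(Z)$ meets every $B$, contrary to hypothesis.

By the minimax theorem, there is thus a probability distribution on $\mathcal F$ under which each $\mathcal F_v$ has probability at most $\varepsilon$.
Draw $M$ independent samples from it.
Property~\ref{it:private} fails with probability at most $M(M-1)(s+1)\varepsilon<1/2$.
As $\varepsilon\le1/4$, property~\ref{it:light} fails with probability at most $1/4$.
\end{proof}

\noindent
Since each $B_i\cup\{x_i\}$ is connected, property~\ref{it:private} implies that the $x_i$ are distinct and the $B_i$ are pairwise anticomplete.

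\section{Induced forest minors}\label{sec:minors}

Throughout this section, $T^*$ is a binary tree on $t\ge2$ vertices and $G$ is a $K_r$-free graph that does not have $T^*$ as an induced minor.
Let $\kappa\ge1$ be such that $\chi(N(v))\le\kappa$ for all $v$.
Let $R$ be as in Theorem~\ref{thm:balls}, let $q$ be given by Lemma~\ref{le:private} for $d=t^{2(r-1)^2}$, $s=Rt^4$ and $m=1$, and put
\[
\sigma=q(s+R)=t^{O(r^2)}.
\]
A set $U$ \emph{covers} a set $C$ if they are disjoint and $C\subseteq N(U)$.

\begin{lemma}\label{le:level}
Let $h\ge\kappa$ and $Y\subseteq V(G)$ with $\chi(Y)>86h$.
Then there are $o\in Y$ and $2\le k\le R$ such that $\chi(Y_k)>h$, where $Y_k$ denotes the set of vertices at distance exactly $k$ from $o$ in $G[Y]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:balls}, some ball of radius $R$ in $G[Y]$ has chromatic number greater than $2h$.
Edges of $G[Y]$ join only equal or consecutive distance levels, so one level of this ball has chromatic number greater than $h$.
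As $h\ge\kappa$, it is neither of the first two.
\end{proof}

The following notion captures a supply of copies of a tree that no two vertices can spoil.
Let $T$ be a binary tree on $n$ vertices.
A \emph{$T$-bouquet} is a non-empty set $S$ of at most $\sigma$ vertices with the following property.
For any $x,w\in N(S)\setminus S$, possibly equal, there are disjoint sets $K,B\subseteq S$ with $|K\cup B|\le3R(n^4+1)$ such that
\begin{itemize}
\item $K$ is connected and contains a neighbour of $x$ and a neighbour of $w$, and
\item $B$ is the body of a $T$-branch with foot in $K$, and no other vertex of $K\cup\{x,w\}$ has a neighbour in $B$.
\end{itemize}

\begin{lemma}\label{le:main}
Let $T$ be a binary tree on $n\le t$ vertices.
\begin{itemize}
\item[(a)] If $U$ covers $C$ and $\chi(C)>\sigma\kappa n^9$, then there is a $T$-branch with foot in $U$ whose body is a subset of $C$ of size at most $Rn^4$.
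\item[(b)] Every set $Y$ with $\chi(Y)>172\sigma\kappa n^9$ contains a $T$-bouquet.
\end{itemize}
\end{lemma}

\begin{proof}
We show that (a) for $T$ implies (b) for $T$, and that (b) for the teeth of $T$ implies (a) for $T$.
Since (a) is trivial for $n=1$, the lemma follows by induction on $n$.

\medskip\noindent
\emph{From branches to bouquets.}
Take $o$ and $k$ from Lemma~\ref{le:level} with $h=2\sigma\kappa n^9$.
Let $\mathcal F$ be the family of $T$-branches with foot in $Y_{k-1}$ whose body is a subset of $Y_k$ of size at most $Rn^4$.
If $|Z|\le q$, then $\chi(Y_k\setminus N(Z))>h-q\kappa\ge\sigma\kappa n^9$, so by (a) some member of $\mathcal F$ has its body outside $N(Z)$.
Let $(x_1,B_1),\dots,(x_M,B_M)$ be given by Lemma~\ref{le:private}.
Let $Q_i$ be the vertex set of a shortest path from $x_i$ to $o$ in $G[Y]$, and let $S=\bigcup_i(B_i\cup Q_i)$.
Then $|S|\le\sigma$.
Observe that $x_i$ is the only vertex of $S\setminus B_i$ with a neighbour in $B_i$, by property~\ref{it:private} and because $Q_j\setminus\{x_j\}$ lies in $Y_0\cup\dots\cup Y_{k-2}$.

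Given $x,w\in N(S)\setminus S$, property~\ref{it:light} provides an $i$ such that neither has a neighbour in $B_i$.
Each of $x$ and $w$ then has a neighbour in $Q_i$ or in some $B_j\cup Q_j$ with $j\ne i$.
Let $K$ be the union of $Q_i$ and at most two such sets $B_j\cup Q_j$, chosen to contain a neighbour of each.
It is connected through $o$, and $K$ and $B=B_i$ are as required.

\medskip\noindent
\emph{From bouquets to branches.}
Let $n\ge2$ and let $T_1,\dots,T_L$ be the teeth of $T$.
We construct sets $C=V_0\supseteq V_1\supseteq\dots\supseteq V_L$, each with an ordered partition into \emph{classes} of chromatic number at most $(\sigma+1)\kappa$.
Each $v\in V_j$ will have a $j$-comb $\Lambda_j(v)$ with foot in $U$, with all other vertices in $C\setminus\{v\}$, and with $|K_a\cup B_a|\le7Rn_a^4$ for $1\le a\le j$, such that
\begin{enumerate}
\item\label{it:attach} $v$ has a neighbour in the set $K_j$ of $\Lambda_j(v)$, and none in its other sets, and
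\item\label{it:later} $\Lambda_j(v)$ is anticomplete to every class of $V_j$ later than that of $v$.
\end{enumerate}
For $j=0$, order $U$, classify the vertices of $C$ by their first neighbour in $U$, and let $\Lambda_0(v)$ consist of the first neighbour of $v$.

Let $j\ge1$.
In describing the next stage, `earlier' and `later' compare the classes of $V_{j-1}$, and are meant strictly.
Initially all vertices of $V_{j-1}$ are \emph{free}.
Go through all $x\in V_{j-1}$, free or not, class by class in order, and do the following.
\begin{quote}
Look for a $T_j$-bouquet $S$ that contains a neighbour of $x$ and consists of free vertices later than $x$.
If there is one, let $W$ be the set of free vertices outside $S$ that are later than $x$ and lie in $N(S\cup\{x\})$.
Make $W$ the next class of $V_j$, and declare the vertices of $S\cup W$ no longer free.
\end{quote}
Clearly $\chi(W)\le(\sigma+1)\kappa$.
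For $w\in W$, take $K$ and $B$ from the bouquet property of $S$, applied to $x,w$ if $w\in N(S)$ and to $x,x$ otherwise.
Extend $\Lambda_{j-1}(x)$ by $K_j=K\cup\{x\}$ and $B_j=B$ to obtain $\Lambda_j(w)$.
As $S\cup W$ is later than $x$, it is anticomplete to $\Lambda_{j-1}(x)$.
Hence $\Lambda_j(w)$ is a $j$-comb satisfying~\ref{it:attach}, and $|K_j\cup B_j|\le3R(n_j^4+1)+1\le7Rn_j^4$.

Any vertex placed in a subsequent bouquet or class of this stage is later than $x$ and was left free at the turn of $x$.
It is therefore anticomplete to $\Lambda_{j-1}(x)\cup\{x\}\cup S$.
This proves~\ref{it:later}.
It also shows that the bouquets of this stage are pairwise anticomplete, so their union has chromatic number at most $\sigma$.

Let $Y$ be the set of vertices still free at the end of the stage, and let $Y'$ consist of those with no earlier neighbour in $V_{j-1}$.
No edge of $G[Y']$ joins different classes, so $\chi(Y')\le(\sigma+1)\kappa$.
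Suppose that $Y\setminus Y'$ contains a $T_j$-bouquet $S$, and take $x\in V_{j-1}\cap N(S)$ in the earliest possible class.
Every vertex of $S$ has an earlier neighbour, so $x$ is earlier than all of $S$.
Thus $S$ was a candidate at the turn of $x$, and some bouquet was chosen then.
After that turn no later neighbour of $x$ was free.
This is a contradiction, as $S\subseteq Y$ contains one.
So (b) for $T_j$ bounds $\chi(Y\setminus Y')$, and
\[
\chi(V_{j-1})-\chi(V_j)\le172\sigma\kappa n_j^9+(\sigma+1)\kappa+\sigma\le175\sigma\kappa n_j^9.
\]

By~\eqref{eq:teeth}, $\sum_jn_j^9\le n^9/256$, so the total loss is less than $\sigma\kappa n^9$ and $V_L$ is non-empty.
The $L$-comb of any vertex in $V_L$ yields a $T$-branch with foot in $U$, whose body has size at most $7R\sum_jn_j^4\le7Rn^4/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat a binary tree $T^*$ on $t\ge2$ vertices.
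If $\chi(G)>86\sigma\kappa t^9$, then Lemma~\ref{le:level} gives a set $Y_k$ of chromatic number greater than $\sigma\kappa t^9$, covered by $Y_{k-1}$.
Lemma~\ref{le:main}(a) then gives a model of $T^*$, which is impossible.
So $\chi(G)\le t^{O(r^2)}\kappa$.
Each neighbourhood in $G$ induces a $K_{r-1}$-free graph without $T^*$ as an induced minor, and induction on $r$ gives $\chi(G)\le t^{O(r^3)}$.
\end{proof}

We remark that a comb may pass close to a vertex of large degree in a bouquet without passing through it.
This is what prevents the argument from proving Conjecture~\ref{conj:all}.

\section{Induced spiders}\label{sec:spiders}

We begin with Gy\'arf\'as's path argument~\cite{Gya87} in the form we need.

\begin{lemma}\label{le:gyarfas}
Suppose that $\chi(N(v))\le\kappa$ for all $v$.
Let $D$ be a connected set with $\chi(D)>m\kappa$, where $m\ge1$, and let $u_0\in N(D)\setminus D$.
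Then there are an induced path $u_0u_1\cdots u_m$ with $u_1,\dots,u_m\in D$ and a component $D'$ of $G[D\setminus N(\{u_0,\dots,u_{m-1}\})]$ that contains a neighbour of $u_m$ and has $\chi(D')\ge\chi(D)-m\kappa$.
\end{lemma}

\begin{proof}
Let $D_0=D$.
Given $u_{i-1}\in N(D_{i-1})$, let $D_i$ be a component of $G[D_{i-1}\setminus N(u_{i-1})]$ of largest chromatic number.
As $D_{i-1}$ is connected, some $u_i\in D_{i-1}\cap N(u_{i-1})$ has a neighbour in $D_i$.
Take $D'=D_m$.
\end{proof}

For the rest of the section, $G$ is a $K_r$-free graph that does not contain some spider on $t\ge2$ vertices as an induced subgraph.
In particular, $G$ has no induced spider with $t$ legs of at least $t$ vertices each; call such a spider \emph{large}.
Let $\kappa\ge1$ be such that $\chi(N(v))\le\kappa$ for all $v$.
Let $k=t^{r-1}$, let $q$ be given by Lemma~\ref{le:private} for $d=t^{2(r-1)^2}$, $s=t$ and $m=k$, and put $\lambda=(t+q+2)\kappa$.

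\begin{lemma}\label{le:twoballs}
Every ball of radius $2$ in $G$ has chromatic number at most $\lambda$.
\end{lemma}

\begin{proof}
Otherwise, for some vertex $o$, the set $C$ of vertices at distance exactly $2$ from $o$ has $\chi(C)>(t+q)\kappa$.
Let $\mathcal F$ consist of the pairs $(u_0,\{u_1,\dots,u_t\})$ where $u_0u_1\cdots u_t$ is an induced path, $u_0\in N(o)$ and $u_1,\dots,u_t\in C$.
For $|Z|\le q$, Lemma~\ref{le:gyarfas} applies to a component of $G[C\setminus N(Z)]$, so $\mathcal F$ satisfies the hypothesis of Lemma~\ref{le:private}.
Of the at least $k$ paths obtained, some $t$ have pairwise non-adjacent first vertices.
With $o$ they induce a large spider.
\end{proof}

An \emph{anchor} in a set $Y$ is an induced path $P$ in $G[Y]$ made up, in order, of a path $A$ on $t$ vertices, a single vertex, a path $Q$, and a path $A'$ on $t$ vertices, such that $Q$ is a geodesic in $G[Y\setminus N[A]]$ and no vertex of $G$ has neighbours in both $A$ and $A'$.
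Every vertex outside $P$ with a neighbour in $P$ starts an induced path having at least $t$ further vertices, all in $P$.
Indeed, it has no neighbour in one of $A$ and $A'$, and we may follow $P$ towards that end from its neighbour nearest to that end.

\begin{lemma}\label{le:anchor}
Every set $Y$ with $\chi(Y)>1+2t\kappa+t\lambda$ contains an anchor.
\end{lemma}

\begin{proof}
Take a vertex $u_0$ in a component of $G[Y]$ of largest chromatic number.
Deleting it from that component leaves a component of chromatic number at least $\chi(Y)-1$, to which we apply Lemma~\ref{le:gyarfas} with $m=t$.
This gives an induced path $u_0\cdots u_t$ and, with $A=u_0\cdots u_{t-1}$, a component $D$ of $G[Y\setminus N[A]]$ that contains a neighbour of $u_t$ and has $\chi(D)>t\kappa+t\lambda$.

By Lemma~\ref{le:twoballs}, $D$ contains a connected set $E$ with $\chi(E)>t\kappa$ at distance at least $3$ from $A$ in $G$.
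In particular $u_t\notin N[E]$.
Let $Q$ be a shortest path in $G[D]$ from $N(u_t)$ to $N(E)$.
It avoids $E$, only its first vertex is adjacent to $u_t$, and only its last vertex has a neighbour in $E$.
Applying Lemma~\ref{le:gyarfas} to that last vertex and $E$ yields $A'$.
\end{proof}

\begin{lemma}\label{le:few}
Given pairwise anticomplete anchors, at most $(6k)^3$ of them come within distance $3$ of any one vertex of $G$.
\end{lemma}

\begin{proof}
Let $m_j$ be the largest number of the anchors within distance $j$ of a single vertex, so $m_0\le1$; we may assume $m_0=1$.
Let $1\le j\le3$ and suppose that $k(4m_{j-1}+1)$ anchors are at distance exactly $j$ from $v$.
Fix a shortest path from $v$ to each of them.
Draw an arc from one anchor to another if an interior vertex of the path to the first is within distance $j-1$ of the second.
This digraph has out-degree at most $2m_{j-1}$, so some $k$ of the anchors span no arc.

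Let the \emph{limb} of such an anchor be its union with the interior of its path.
The absence of arcs means that the $k$ limbs are disjoint, and that any edge between two of them joins the neighbours of $v$ on the two paths.
By Ramsey's theorem, some $t$ limbs are pairwise anticomplete.
In each, follow the path from $v$ to its last vertex outside the anchor, and continue for at least $t$ vertices inside the anchor.
The result is a large spider.
Hence $m_j\le m_{j-1}+k(4m_{j-1}+1)\le6km_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spider}]
Let $Y_1=V(G)$.
As long as $Y_i$ contains an anchor, choose one, $P_i$, with parts $A_i$, $Q_i$, $A_i'$, and let $Y_{i+1}=Y_i\setminus N[P_i]$.
The anchors are pairwise anticomplete, so their union is bipartite.
By Lemma~\ref{le:anchor}, the final set $Y_i$ has chromatic number at most $1+2t\kappa+t\lambda$.
Let $W$ be the set of all other vertices.
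If $w\in W$ was removed at step $i$, let $\pi(w)$ be a neighbour of $w$ in $P_i$, chosen in $A_i$ if possible.

Define a graph $J$ on the vertices of the anchors, joining distinct $u$ and $u'$ if some edge of $G$ runs between $\pi^{-1}(u)$ and $\pi^{-1}(u')$.
Then $\chi(W)\le\kappa\chi(J)$.
Order $V(J)$ anchor by anchor, and along each $P_i$ starting from $A_i$.
We bound the number of earlier neighbours of a vertex $u$ of $J$.
They are within distance $3$ of $u$ in $G$, so they lie on at most $(6k)^3$ anchors by Lemma~\ref{le:few}.
Each $P_i$ has just $2t+1$ vertices outside $Q_i$.

Consider then an earlier neighbour $u'\in V(Q_i)$, witnessed by a path $u'w'wu$ of $G$ with $\pi(w')=u'$ and $\pi(w)=u$.
The vertex $u$ lies in $Q_i$, in $A_i'$ or in a later anchor.
By the rule defining $\pi$, all four vertices of the path belong to $Y_i\setminus N[A_i]$.
So any two such $u'$ are within distance $6$ in $G[Y_i\setminus N[A_i]]$.
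As $Q_i$ is a geodesic in that graph, there are at most $7$ of them.

Thus $J$ is $(6k)^3(2t+8)$-degenerate, and
\[
\chi(G)\le3+2t\kappa+t\lambda+\kappa\bigl((6k)^3(2t+8)+1\bigr)\le t^{O(r^2)}\kappa.
\]
Induction on $r$ completes the proof, as for Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Induced subdivisions}

\begin{proof}[Proof of Corollary~\ref{cor:subcubic}]
Let $H$ be a forest on $t$ vertices with maximum degree at most $3$, and let $H'$ arise from it by subdividing each edge three times.
As $H'$ has at most $4t$ vertices, Theorem~\ref{thm:main} provides a model $(X_v)$ of $H'$ in our triangle-free graph $G$.

For each edge $e=uv$ of $H$, let $P_e$ be a shortest path from $N(X_u)$ to $N(X_v)$ within the union of the three sets that subdivide $e$.
It has at least three vertices, only its first vertex has a neighbour in $X_u$, and only its last has a neighbour in $X_v$.
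Choose an interior vertex $m_e$ of $P_e$.
For $u\in V(H)$, let $G_u$ be the connected graph induced by $X_u$ and, for each edge $e$ at $u$, the part of $P_e$ from the end next to $X_u$ up to $m_e$.
These vertices $m_e$ have degree $1$ in $G_u$ and are pairwise non-adjacent.
Different graphs $G_u$ meet only in the vertices $m_e$, and every edge of $G$ within their union belongs to one of them.

If $u$ has degree $0$, retain one vertex of $G_u$.
If it has degree $1$, retain $m_e$ and its neighbour in $G_u$.
If it has degree $2$, retain an induced path of $G_u$ between the two vertices $m_e$.
If it has degree $3$, take an induced path $P$ of $G_u$ between two of them, and a shortest path of $G_u$ from the third to a vertex $y$ having a neighbour in $P$.
If $y$ has one neighbour in $P$, these paths induce a subdivided claw.
Otherwise the first and last neighbours of $y$ on $P$ are non-adjacent, since $G$ is triangle-free, and rerouting $P$ through $y$ between them again gives an induced subdivided claw.
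In either case its leaves are the three vertices $m_e$, and we retain it.
The retained vertices induce a subdivision of $H$.
\end{proof}

\end{document}
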